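\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\reslin}[1]{\ensuremath{\mathrm{Res}(\mathrm{lin}_{#1})}}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{Case #1:}}

\title{Resolution with Counting:\\ A Short Proof of the Dag-Like Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Part and Tzameret proved that the subset-sum instance $1+2x_1+\dots+2^nx_n=0$ requires refutations of size $2^{\Omega(n)}$ in dag-like \emph{resolution over linear equations} over the rationals. We give a self-contained proof of this theorem in about a page. We change what it means for a boolean point to satisfy an equation, so that the axioms hold everywhere and each resolution step is unsound on only an exponentially small fraction of the cube. The proof does not transform the refutation, keeps no track of coefficient sizes and uses no number theory. It shows that at least $(4/3)^{n/2}$ resolution steps are needed, and it applies over any field to any linear equation $f=0$ in which $f$ takes $2^n$ distinct nonzero values on the boolean cube.
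\end{abstract}

\section{Introduction}

Resolution over linear equations, introduced by Raz and Tzameret \cite{RT08}, is obtained from resolution by allowing linear equations in place of literals. We write \reslin{\F} for the system over a field $\F$. Over the rationals it has short refutations of the pigeonhole principle and of the Tseitin formulas \cite{RT08}, both of which are hard for resolution.

The first super-polynomial lower bound on unrestricted, that is, dag-like, refutations is due to Part and Tzameret \cite{PT21}. It is the main theorem of their paper, and says that \reslin{\Q} refutations of the single equation
\begin{equation}\label{eq:bvp}
1+2x_1+4x_2+\dots+2^nx_n=0
\end{equation}
have size $2^{\Omega(n)}$. Up to a normalization of the coefficients, this instance is known as the \emph{binary value principle} \cite{AGHT20}. Alekseev \cite{Ale21} later found a second proof, based on divisibility by primes. Recently, Braun \cite{Bra26} obtained dag-like lower bounds for CNF formulas over $\F_2$, and Pang \cite{Pan26} obtained them over every fixed prime field. We do not use these results.

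\subsection{Our Results and Techniques}

We give a direct proof of the theorem of Part and Tzameret, in the following form.

\begin{theorem*}[Corollary~\ref{cor:main}; Dag-like lower bound]
For $n\ge5$, every \reslin{\Q} refutation of \eqref{eq:bvp} has at least $(4/3)^{n/2}$ resolution steps, and hence has size $2^{\Omega(n)}$.
\end{theorem*}

Let $f$ be the left-hand side of \eqref{eq:bvp}. We say that a boolean point $a$ \emph{accepts} an equation $g=0$ if the ratio $g(a)/f(a)$ is popular, meaning that $g/f$ takes this value at more than $3^{n/2}$ boolean points. Every point accepts the axiom $f=0$, because $f/f$ is constant. No point accepts $1=0$, because $1/f$ is injective. Moreover, each $g$ has at most one popular ratio, and this makes a resolution step sound at all but $3^{n/2}$ points. A refutation must be unsound at each of the $2^n$ points, and the bound follows.

\subsubsection{Relation to Earlier Proofs}

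The closest argument is the original one \cite{PT21}. From it we take the idea of comparing $g$ with its shifts $g-cf$, the plan of covering the cube by small sets, and the fact that at most one shift of $g$ has more than $3^{n/2}$ boolean zeros. That fact is our Lemma~\ref{lem:unique}, for which we give a condensed version of their counting argument. The same way of counting, through uniquely decodable code pairs, appears in the work of Austrin, Kaski, Koivisto and Nederlof on subset sum \cite{AKKN16}.

Most of the proof in \cite{PT21} is spent on a translation theorem, which turns a refutation of size $S$ into a derivation of size $O(nS^3)$ from the boolean axioms alone. There the shift of an equation depends on how the equation was derived. Two copies of one equation may thus receive different shifts and can then no longer be contracted. The surplus disjuncts are carried through the derivation, under inductive invariants on their form, their number and their bit-size. What is new here is that \emph{the shift is chosen from the equation alone}. Copies of an equation are then treated identically, so that the translation theorem, its invariants and its cubic loss all disappear. The resulting argument has the familiar shape of Razborov's method of approximations \cite{Raz85} and of Haken's bottleneck counting \cite{Hak85}.

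Alekseev's proof \cite{Ale21}, which builds on \cite{AGHT20}, simulates the refutation in polynomial calculus with extension and square root rules, converts the result into a refutation over $\Z$, and shows that the final constant is divisible by every prime below $2^n$. This gives a lower bound for a stronger system. However, the divisibility method, even if applied directly to \reslin{\Q}, needs an estimate on the number of primes and an account of the scalars in the refutation, and it bounds bit-size rather than the number of steps. The proof below needs neither ingredient, and it bounds the number of steps however large the coefficients are.

\section{Preliminaries}

\subsection{Notation}

Let $\F$ be a field and let $B_n:=\{0,1\}^n$. A \emph{linear polynomial} is a polynomial over $\F$ of degree at most one. A \emph{linear clause} is a finite disjunction of equations $g=0$ with $g$ linear. We regard it as a set, so repeated disjuncts are contracted. A \emph{level set} of a function $r:B_n\to\F$ is a set of the form $\{a\in B_n: r(a)=c\}$ with $c\in\F$.

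\subsection{Resolution over Linear Equations}

We use the system of \cite{PT21}. A \reslin{\F} \emph{refutation} of $f=0$ is a sequence of linear clauses, called \emph{lines}, that ends with the empty clause. Each line is an axiom or follows from earlier lines by a rule. The axioms are $f=0$, the trivial equation $0=0$, and the \emph{boolean axioms} $x_i=0\vee x_i-1=0$. The rules are
\[
\text{(Resolution)}\quad
\frac{C\vee g=0\qquad D\vee h=0}{C\vee D\vee \alpha g+\beta h=0}\quad(\alpha,\beta\in\F),
\]
\[
\text{(Simplification)}\quad\frac{C\vee\gamma=0}{C}\quad(0\ne\gamma\in\F),
\qquad\qquad
\text{(Weakening)}\quad\frac{C}{C\vee g=0}\,.
\]
A line may serve as a premise any number of times. We fix one justification for each line, and call the lines justified by the first rule \emph{resolution steps}. Over $\Q$, the \emph{size} of a refutation counts all occurrences of variables and the bits of all coefficients in its lines. Every resolution step contains an equation, so the size is at least the number of resolution steps.

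If a refutation mentions variables other than $x_1,\dots,x_n$, we evaluate them at $0$ throughout. The boolean axiom of such a variable then contains the disjunct $0=0$, and is treated like that axiom.

\section{The Dag-Like Lower Bound}

Throughout this section $n\ge5$, and $f\in\F[x_1,\dots,x_n]$ is a linear polynomial that takes $2^n$ distinct nonzero values on $B_n$. For every linear polynomial $g$, the ratio $g/f$ is then a function from $B_n$ to $\F$. We first define acceptance and prove the one fact about it that we need. We then count the points at which each line of a refutation can fail.

\begin{definition}
A subset of $B_n$ is \emph{large} if it has more than $3^{n/2}$ points. For a linear polynomial $g$, let $T(g)$ be the union of the large level sets of $g/f$. A point $a\in B_n$ \emph{accepts} a linear clause if $a\in T(g)$ for some disjunct $g=0$ of the clause.
\end{definition}

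\begin{lemma}\label{lem:unique}
For every linear polynomial $g$, at most one level set of $g/f$ is large. In particular, $g/f$ is constant on $T(g)$.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be the level sets on which $g/f$ equals $c$ and $d$, respectively, where $c\ne d$. Put $\ell:=g-cf$. For $u\in U$ and $v\in V$ we have
\[
\ell(u)+\ell(v)=(d-c)\,f(v).
\]
Since $\ell$ has degree at most one, the left-hand side depends only on the integer vector $u+v\in\{0,1,2\}^n$. So $u+v$ determines $f(v)$, hence $v$, and hence $u$. Therefore $|U|\cdot|V|\le3^n$, and $U$ and $V$ are not both large.
\end{proof}

\begin{theorem}\label{thm:general}
Every \reslin{\F} refutation of $f=0$ has at least $(4/3)^{n/2}$ resolution steps.
\end{theorem}

\begin{proof}
No point accepts the empty clause. So for each $a\in B_n$ there is a first line $L(a)$ of the refutation that $a$ does not accept. We go through the possible justifications of a line $L$ and bound the number of points $a$ with $L(a)=L$.

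\case{1} $L$ is an axiom. Since $n\ge5$, we have $2^{n-1}>3^{n/2}$. The functions $f/f$ and $0/f$ are constant, so $T(f)=T(0)=B_n$. The half-cubes $\{a_i=0\}$ and $\{a_i=1\}$ are large, and they are the zero sets of $x_i/f$ and $(x_i-1)/f$, so $T(x_i)\cup T(x_i-1)=B_n$. Thus every point accepts $L$, and no point has $L(a)=L$.

\case{2} $L$ is derived by weakening or simplification. Weakening removes no disjunct. Simplification removes a disjunct $\gamma=0$ with $0\neq\gamma\in\F$, and $T(\gamma)=\emptyset$ because $\gamma/f$ is injective. Thus every point that accepts the premise accepts $L$, and again no point has $L(a)=L$.

\case{3} $L=(C\vee D\vee\alpha g+\beta h=0)$ is derived from $C\vee g=0$ and $D\vee h=0$. If $L(a)=L$, then $a$ accepts both premises but accepts neither $C$ nor $D$, so $a\in T(g)\cap T(h)$. By Lemma~\ref{lem:unique}, both $g/f$ and $h/f$ are constant on $T(g)\cap T(h)$, and hence so is $(\alpha g+\beta h)/f$. All points with $L(a)=L$ therefore lie in a single level set of $(\alpha g+\beta h)/f$. If that level set is large, then its points accept $L$, and there are no such points. Otherwise there are at most $3^{n/2}$ of them.

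\smallskip
Thus $a\mapsto L(a)$ maps the $2^n$ points of $B_n$ to resolution steps, at most $3^{n/2}$ to each. So there are at least $2^n/3^{n/2}=(4/3)^{n/2}$ resolution steps.
\end{proof}

\begin{corollary}\label{cor:main}
For $n\ge5$, every \reslin{\Q} refutation of $1+2x_1+\dots+2^nx_n=0$ has at least $(4/3)^{n/2}$ resolution steps, and hence has size $2^{\Omega(n)}$.
\end{corollary}

\begin{proof}
On $B_n$ the left-hand side takes the $2^n$ distinct nonzero values $1,3,\dots,2^{n+1}-1$, so Theorem~\ref{thm:general} applies.
\end{proof}

The same bound holds for the normalization $1+x_1+2x_2+\dots+2^{n-1}x_n=0$, whose left-hand side takes the values $1,2,\dots,2^n$. For both equations it holds over every field whose characteristic is $0$ or exceeds $2^{n+1}$.

\end{document}
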